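\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\complex}{\mathbf C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\lra}{\longrightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{On the normalizations of free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12.5cm}{\small
{\sc Abstract.}
A free divisor is a hypersurface whose Jacobian ideal is perfect of height two; the binary
discriminant and the Hermite invariant of quintics are examples. In \S\ref{section.local} we
show that every normal complex analytic singularity is the normalization of an irreducible
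germ of a free divisor. In \S\ref{section.weighted} and \S\ref{section.J} we show that every
normal affine variety of dimension $n$ is the normalization of an affine chart of an
irreducible free divisor in $\P^{n+1}$, and we give the minimal resolution of its Jacobian ideal.
In particular, every variety is birational to a free divisor. The same construction shows that
a general hypersurface in $\P^{n+1}$ of degree $1$ modulo $n+1$ is Cremona equivalent to a free
divisor.}

\bigskip

\section{Introduction}

The subject of this paper is the following question: which varieties can be realised as
irreducible hypersurfaces with a perfect Jacobian ideal? The answer, up to birational
equivalence, is that all of them can. We first fix the notation and review what was known;
the precise statements are collected in \S\ref{section.summary}. The general theory of
logarithmic derivations is due to Saito~\cite{Saito}, and we use~\cite{Ei} for commutative
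algebra. Lemmas~\ref{lemma.saito} and~\ref{lemma.tangent} are standard, and their proofs are
given for the reader's convenience.

\subsection{}
All varieties are irreducible and defined over $\complex$, and $n \ge 1$ throughout. Write
\[ S = \complex[x_0,\dots,x_n], \qquad R = S[x_{n+1}], \qquad
\partial_i = \frac{\partial}{\partial x_i}. \]
Let $F \in R$ be an irreducible form of degree $\delta \ge 2$, with Jacobian ideal
$J = (\partial_0 F,\dots,\partial_{n+1}F)$. The hypersurface $\{F=0\} \subseteq \P^{n+1}$ is
called a {\sl free divisor} if $J$ is perfect of height two. A derivation $\xi$ is
{\sl logarithmic} for $F$ if $\xi(F) \in (F)$; for instance, the Euler derivation
$\epsilon = \sum x_i \, \partial_i$ is logarithmic. Given as many derivations as there are
variables, their {\sl determinant} is that of the matrix obtained by applying them to the
variables.

\begin{Lemma}[Saito's criterion] \sl
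Let $\xi_0,\dots,\xi_n$ be logarithmic derivations for $F$, such that the coefficients of
$\xi_k$ are forms of degree $e_k > 0$. Assume that $\det(\xi_0,\dots,\xi_n,\epsilon)$ is a
nonzero constant multiple of $F$. Then $J$ is perfect of height two, with minimal resolution
\[ 0 \la R/J \la R \la R(1-\delta)^{n+2} \la
\bigoplus_{k=0}^n R(1-\delta-e_k) \la 0. \]
\label{lemma.saito} \end{Lemma}
\demo
After subtracting multiples of $\epsilon$ we may assume that $\xi_k(F)=0$; this changes neither
the degrees nor the determinant. The $(n+1) \times (n+2)$ matrix $(\xi_k(x_i))$ has maximal
rank. Its kernel contains the gradient of $F$ as well as the vector of its signed maximal
minors, so these two are proportional. Pair both with $(x_0,\dots,x_{n+1})$. The results are
nonzero constant multiples of $F$, hence the ratio is a nonzero constant. Now $J$ has height at
least two because $F$ is irreducible, and the Hilbert-Burch theorem
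(see~\cite[\S 20.4]{Ei}) gives the resolution. \qed

\smallskip

A reduced hypersurface germ $\{g=0\} \subseteq (\complex^{n+1},0)$ is called a free divisor if
its module of logarithmic derivations is free. The local form of the criterion says that this
happens iff there are $n+1$ logarithmic derivations whose determinant is a unit times $g$
(see~\cite[\S 1]{Saito}).

\subsection{Monic equations}
Let $A$ be a polynomial ring or a ring of convergent power series over $\complex$, with partial
derivatives $\partial_l$ and fraction field $K$. Let $g \in A[w]$ be monic and irreducible, and
let $\omega$ be a root of $g$. Each $\partial_l$ extends uniquely to $K(\omega)$.

\begin{Lemma} \sl
\begin{enumerate}
\item
A derivation $\theta = \sum_l P_l \, \partial_l + Q \, \partial_w$ with $P_l,Q \in A[w]$ is
logarithmic for $g$ iff
\[ Q(\omega) = \sum_l P_l(\omega) \, \partial_l \omega. \]
\item
Any determinant of logarithmic derivations is divisible by $g$.
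\end{enumerate}
\label{lemma.tangent} \end{Lemma}
\demo
Differentiating $g(\omega)=0$ gives
$(\partial_l g)(\omega) = -(\partial_w g)(\omega) \, \partial_l \omega$, and
$(\partial_w g)(\omega) \neq 0$. This proves (1). Modulo the prime element $g$, the gradient of
$g$ is a nonzero vector in the kernel of the matrix in question, which proves (2). \qed

\subsection{Earlier work}
The classical irreducible free divisors are discriminants. D'Andrea and Chipalkatti~\cite{DC}
found the equivariant resolution of the Jacobian ideal of the binary discriminant.
Chipalkatti~\cite{Ch} then proved that the Hermite invariant of binary quintics also has a
perfect Jacobian ideal, with syzygies of degrees $1,1,1,5,9$. Both of these hypersurfaces are
rational. Further examples from invariant theory are given in~\cite{BFM}, and other
constructions in~\cite{BC,Nanduri,ST}.

Irreducible examples have remained scarce, and it has been natural to suspect that they must be
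geometrically special. Dimca and Sticlaru~\cite{DS1} conjectured that an irreducible free plane
curve is rational. This was disproved by Artal Bartolo, Gorrochategui, Luengo and
Melle-Hern{\'a}ndez~\cite{AGLM}, who used Kummer covers to construct a free curve of genus
$\frac{1}{2}(k-1)(k-2)$ for each odd $k \ge 3$. Their paper is the closest precedent known to
us for the results below. The irreducible free surfaces found in~\cite{DS3} are all rational.
In the local setting, Dao, Faber and Ingalls~\cite[Question 3.15]{DFI} asked whether the
normalization of an irreducible free divisor always has rational singularities. The cones over
the curves of~\cite{AGLM} show that it need not, but they leave open which normal singularities
do occur.

\subsection{A summary of results} \label{section.summary}
The main result is the following.

\begin{Theorem} \sl
Let $X$ be a normal affine variety of dimension $n$. Then there exist an irreducible free
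divisor $D \subseteq \P^{n+1}$ and a hyperplane $H$, such that $X$ is isomorphic to the
normalization of $D \setminus H$.
\label{theorem.main} \end{Theorem}

If we apply this to a smooth affine open subset of an arbitrary variety, we get:

\begin{Corollary} \sl
Every variety of dimension $n$ is birational to a hypersurface in $\P^{n+1}$ whose Jacobian
ideal is perfect of height two.
\label{corollary.birational} \end{Corollary}

For instance, every smooth projective curve is the normalization of a free plane curve, and
every abelian surface, K3 surface or surface of general type has a free model in $\P^3$.
The rationality of the Hermite hypersurface is thus unrelated to the perfection of its
Jacobian ideal. The local counterpart is proved in \S\ref{section.local}.

\begin{Theorem} \sl
Every germ of a normal complex analytic space of dimension $n$ is the normalization of an
irreducible germ of a free divisor in $(\complex^{n+1},0)$.
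\label{theorem.local} \end{Theorem}

In particular, for $n \ge 3$ the normalization of an irreducible free divisor need not be
Cohen-Macaulay: take the vertex of a normal cone over an abelian variety of dimension $n-1$.
Finally, the passage to a free model can often be effected by a birational transformation of
the ambient space.

\begin{Theorem} \sl
Assume that $m > 1$ and $m \equiv 1 \pmod{n+1}$. Then a general hypersurface of degree $m$ in
$\P^{n+1}$ is carried to a free divisor by a Cremona transformation.
\label{theorem.cremona} \end{Theorem}

The construction has three steps. In \S\ref{section.balanced} we present $X$ as a finite cover
of affine space of degree $(n+1) \, a+1$, and choose a function $\eta$ on it which we call
balanced. For such a function, linear algebra over the function field of the base produces
logarithmic derivations of the smallest possible degree in $\eta$, but their coefficients have
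poles. In \S\ref{section.local} and \S\ref{section.weighted} the poles are removed by replacing
$\eta$ with a multiple $h \, \eta$. This settles the local problem. In the projective problem it
leads only to a weighted homogeneous equation, in which the last variable has a large weight.
In \S\ref{section.J} we recover the standard grading by substituting a sparse polynomial for
that variable.

\subsection{A note on the calculations}
No machine computation is used in the proofs. The divisors are explicit once $\eta$ has been
chosen, but their degrees are very large, and we have made no attempt to keep them small.

\section{Balanced functions} \label{section.balanced}

\subsection{} \label{section.setup}
We will treat two situations side by side. In the {\sl affine case}, $X$ is a normal affine
variety of dimension $n$, and $A = \complex[t_1,\dots,t_n]$. In the {\sl local case}, $(X,p)$
is a normal analytic germ of dimension $n$, and $A = \complex\{t_1,\dots,t_n\}$. A finite map
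$\pi$ from $X$ to $\Aff^n$, or to $(\complex^n,0)$, identifies the ring of functions on $X$ with
the integral closure of $A$ in a finite extension $L$ of its fraction field $K$. The derivations
$D_i = \partial/\partial t_i$ extend uniquely to $L$.

\begin{Lemma} \sl
In either case, there exists a finite map $\pi$ of degree
\[ m = (n+1) \, a + 1 \]
for some integer $a \ge 1$.
\label{lemma.degree} \end{Lemma}
\demo
In the affine case, let $\overline X$ be the normalization of a projective closure of $X$. The
hyperplane at infinity pulls back to an ample effective Cartier divisor $B$ with support
$\overline X \setminus X$. Since $\overline X$ is normal, we can choose $n$ distinct smooth
points of $\overline X$ on this support. Let $\rho: Y \lra \overline X$ be their blow-up, and
$E$ the sum of the exceptional divisors. (If $n=1$, then $\rho$ is the identity and $E$ is a
point.) For large $k$, the divisor
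\[ \Lambda = k \, \rho^* B - E \]
is very ample and effective, its support is $Y \setminus X$, and $\Lambda^n = k^n B^n - n$.
Take $k$ to be divisible by $n+1$, so that $\Lambda^n \equiv 1 \pmod{n+1}$ and $\Lambda^n > 1$.
The section defining $\Lambda$, together with $n$ general sections, gives a finite morphism
$Y \lra \P^n$ of degree $\Lambda^n$. The inverse image of $\Aff^n$ is $X$, as required.

In the local case, begin with any finite map $(t_1,\dots,t_n)$. After a linear change of
coordinates, we may assume that it is a local isomorphism at all points lying over the
punctured $t_1$-axis. Let $C \subseteq X$ be the reduced curve $t_2 = \dots = t_n = 0$. A
function on the normalization of $C$ which vanishes to a sufficiently high order on each branch
lies in the conductor, and therefore extends to $X$. Hence there is a function $t_1'$ on $X$
whose orders on the branches are positive, and add up to an integer $m > 1$ with
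$m \equiv 1 \pmod{n+1}$. The map $\pi = (t_1',t_2,\dots,t_n)$ is finite, because
$\pi^{-1}(0) = \{p\}$. For small $c \neq 0$, its fibre over $(c,0,\dots,0)$ consists of $m$
points, at each of which it is a local isomorphism. Thus $\pi$ has degree $m$. \qed

\subsection{}
Assume that $[L:K] = m = (n+1) \, a+1$, with $a \ge 1$. We will say that $\eta \in L$ is
{\sl balanced} if $L = K(\eta)$, and the $m$ elements
\begin{equation}
\eta^j \quad (0 \le j \le a), \qquad
\eta^j \, D_i \eta \quad (0 \le j < a, \; 1 \le i \le n)
\label{balanced.basis} \end{equation}
form a basis of $L$ over $K$.

\begin{Proposition} \sl
If $\pi$ is as in Lemma~\ref{lemma.degree}, then there is a balanced function $\eta$ which is
regular (respectively, holomorphic) on $X$.
\label{prop.balanced} \end{Proposition}
\demo
In the local case, choose a representative of $X$ which lies in an affine space and is finite
over a polydisc. In both cases, let $U$ be the complement of the branch locus in the base; it is
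connected. Choose $b \in U$, and let $p_1,\dots,p_m$ be the points above it. The $t_i$ give
local coordinates at each $p_\nu$. Fix distinct complex numbers $z_1,\dots,z_m$, and choose a
polynomial function $\eta$ on $X$ such that
\begin{equation}
\eta(p_\nu) = z_\nu, \qquad (D_i \eta)(p_\nu) = z_\nu^{\, ia+1}.
\label{jets} \end{equation}
The values of the functions (\ref{balanced.basis}) at $p_\nu$ are then
$1,z_\nu,\dots,z_\nu^{m-1}$, in some order which does not depend on $\nu$.

Consider the determinant formed by the values of these $m$ functions at the $m$ points of a
variable fibre. Its square is a holomorphic function on $U$. At $b$ it is the square of a
Vandermonde determinant, so it does not vanish identically on any nonempty open subset of $U$.
This rules out a nontrivial linear relation over $A$ between the
elements~(\ref{balanced.basis}). The same argument applies to $1,\eta,\dots,\eta^{m-1}$, hence
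$L = K(\eta)$. \qed

\section{Normal singularities} \label{section.local}

In this section we prove Theorem~\ref{theorem.local}. Let $A = \complex\{t_1,\dots,t_n\}$, and
choose $\pi,\eta$ as in Proposition~\ref{prop.balanced}.

\subsection{}
Expand $\eta^{a+1}$ and the $\eta^a D_i \eta$ in the basis (\ref{balanced.basis}). Let
$\gamma \neq 0$ be an element of the maximal ideal of $A$ which clears the denominators in all
of these expansions. Define
\[ h = \gamma^3, \qquad \omega = h \, \eta, \qquad \lambda_i = \frac{D_i h}{h}, \]
so that $\gamma \, \lambda_i \in A$ and $h \, D_i \eta = D_i \omega - \lambda_i \, \omega$.
Let $\N \subseteq L$ be the $A$-module spanned by
\[ \omega^j \quad (0 \le j \le a), \qquad
\omega^j \, D_i \omega \quad (0 \le j < a, \; 1 \le i \le n). \]

\begin{Lemma} \sl
The elements $\omega^{a+1}$ and $\omega^a D_i \omega$ belong to $\N$.
\end{Lemma}
\demo
For $j$ in the ranges given in (\ref{balanced.basis}), both
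\[ h^{a+1} \eta^j = h^{a+1-j} \, \omega^j \quad \text{and} \quad
h^{a+1} \eta^j D_i \eta = h^{a-j} \, \omega^j \, (D_i \omega - \lambda_i \, \omega) \]
lie in $\gamma^2 \N$. Multiply the expansions of $\eta^{a+1}$ and $\eta^a D_i \eta$ by
$h^{a+1}$. This shows that $\omega^{a+1}$ and $\omega^a D_i \omega - \lambda_i \, \omega^{a+1}$
lie in $\gamma \, \N$. Since $\gamma \, \lambda_i \in A$, the lemma follows. \qed

\subsection{}
By the lemma we may write
\[ \omega^{a+1} = \sum_l P_{0l}(\omega) \, D_l \omega + Q_0(\omega), \qquad
\omega^a D_i \omega = \sum_l P_{il}(\omega) \, D_l \omega + Q_i(\omega), \]
where the $P$'s and $Q$'s are polynomials in $A[w]$ of degrees $< a$ and $\le a$ respectively.
Let $g \in A[w]$ be the minimal polynomial of $\omega$. By Lemma~\ref{lemma.tangent}, the
derivations
\[ \begin{aligned}
\theta_i & = w^a D_i - \sum_l P_{il} \, D_l + Q_i \, \partial_w \qquad (1 \le i \le n), \\
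\theta_0 & = \sum_l P_{0l} \, D_l + (w^{a+1} - Q_0) \, \partial_w
\end{aligned} \]
are logarithmic for $g$. The matrix of $\theta_1,\dots,\theta_n,\theta_0$ has entries of
$w$-degree $\le a$ in the first $n$ columns and $\le a+1$ in the last, and the corresponding
leading coefficients form the identity matrix. Its determinant is therefore monic of degree
$na+a+1=m$. Being divisible by $g$, it equals $g$. By Saito's criterion, $\{g=0\}$ is a free
divisor.

Since $\eta$ is integral over $A$ and $h$ vanishes at the origin, $g$ is a Weierstrass
polynomial. Hence
\[ \complex\{t_1,\dots,t_n,w\}/(g) \simeq A[\omega]. \]
This is a domain with fraction field $L$, and its integral closure is $\O_{X,p}$.
Theorem~\ref{theorem.local} is proved. \qed

\section{The weighted equation} \label{section.weighted}

\subsection{}
From now on $K = \complex(t_1,\dots,t_n)$. The two remaining theorems will be deduced from the
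following statement, whose proof occupies this section and the next.

\begin{Proposition} \sl
Let $Z \subseteq \Aff^{n+1}$ be an irreducible hypersurface whose equation $f(t,z)$ is monic in
$z$, of degree $m = (n+1) \, a+1$. Assume that the class $\eta$ of $z$ in the function field $L$
of $Z$ is balanced. Then there are polynomials $h(t) \neq 0$ and $v(t)$, such that the closure
in $\P^{n+1}$ of the image of $Z$ under
\begin{equation} (t,z) \lra (t, \, h(t) \, z - v(t)) \label{cremona} \end{equation}
is a free divisor.
\label{prop.key} \end{Proposition}

We first make the two deductions. For Theorem~\ref{theorem.main}, take $\pi,\eta$ from
Proposition~\ref{prop.balanced}, and let $f$ be the minimal polynomial of $\eta$. The morphism
\[ (\pi, \, h \, \eta - v): X \lra \Aff^{n+1} \]
is finite because $\pi$ is finite, and it is birational onto its image because
$K(h \, \eta - v) = L$. Hence $X$ is the normalization of this image, which is the affine part
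of a free divisor. \qed

\smallskip

For Theorem~\ref{theorem.cremona}, a general hypersurface of degree $m$ is irreducible, and has
an affine equation
\[ f = \phi_0(z) + \sum_{i=1}^n t_i \, \phi_i(z) + (\text{terms of degree $\ge 2$ in $t$}), \]
where $\phi_0$ is monic of degree $m$ with distinct roots $z_\nu$. At the point $(0,z_\nu)$ we
have $D_i \eta = - \phi_i(z_\nu)/\phi_0'(z_\nu)$. The $\phi_i$ are arbitrary polynomials of
degree $< m$, so the values~(\ref{jets}) are attained for some $f$. Therefore the determinant in
the proof of Proposition~\ref{prop.balanced} is nonzero at $t=0$ for a general $f$, and $\eta$
is balanced. Since (\ref{cremona}) is a birational map of $\Aff^{n+1}$, the theorem
follows. \qed

\subsection{}
We begin the proof of Proposition~\ref{prop.key} by passing to homogeneous coordinates. It will
be convenient to use $x_1$ as the homogenizing variable, so let
\[ (t_1,t_2,\dots,t_n) = \left( \frac{x_0}{x_1}, \frac{x_2}{x_1}, \dots,
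\frac{x_n}{x_1} \right), \qquad \zeta = x_1 \, \eta. \]
The fraction field of $S$ is $K(x_1)$, and $L(x_1)$ is an extension of it of degree $m$. The
elements of $x_1^k \, L$ are said to be homogeneous of degree $k$. The minimal polynomial of
$\zeta$ is
\[ z^m + f_1 \, z^{m-1} + \dots + f_m, \]
where $f_j$ is a homogeneous rational function of degree $j$.

The elements $\partial_i \zeta$ for $i \neq 1$ are $D_1 \eta,\dots,D_n \eta$, and we have
Euler's formula $\sum_{i=0}^n x_i \, \partial_i \zeta = \zeta$. It follows that the $m$
homogeneous elements
\[ 1, \qquad \zeta^j \, \partial_i \zeta \quad (0 \le j < a, \; 0 \le i \le n) \]
have the same span over $K(x_1)$ as the elements (\ref{balanced.basis}), and so they form a
basis. Thus for $0 \le i \le n$ there are relations
\begin{equation}
\zeta^a \, \partial_i \zeta = \sum_{j=1}^a \sum_{l=0}^n
p_{ilj} \, \zeta^{a-j} \, \partial_l \zeta + r_i,
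\label{relation.zeta} \end{equation}
in which $p_{ilj}$ and $r_i$ are homogeneous rational functions of degrees $j$ and $a$. Fix a
nonzero form $\gamma \in S$, divisible by $x_0 \, x_1$, such that all the
$\gamma \, p_{ilj}$, $\gamma \, r_i$ and $\gamma \, f_j$ lie in $S$. Let
\[ \kappa = 1 + 4 \deg \gamma. \]

\subsection{} \label{section.h}
Let $M \ge 0$ be an integer; it will be specified in \S\ref{section.monoid}. Note that $\kappa$
does not depend on it. Define
\[ h = \gamma^4 \, x_1^M, \qquad \omega = h \, \zeta, \qquad e = \kappa + M, \]
so that $\omega$ has degree $e$. Its minimal polynomial is
\[ g = w^m + \sum_{j=1}^m f_j \, h^j \, w^{m-j} \in S[w]. \]
It is homogeneous of degree $m \, e$ if $w$ is given the weight $e$, and
$g \equiv w^m \pmod{x_1}$. Consequently
$\epsilon = \sum_{l=0}^n x_l \, \partial_l + e \, w \, \partial_w$ is logarithmic for $g$.

\begin{Proposition} \sl
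For $0 \le i \le n$, there are logarithmic derivations for $g$ of the form
\begin{equation}
\theta_i = w^a \, \partial_i - \sum_{j=1}^a \sum_{l=0}^n A_{ilj} \, w^{a-j} \, \partial_l
+ \sum_{j=1}^{a+1} B_{ij} \, w^{a+1-j} \, \partial_w,
\label{theta} \end{equation}
where $A_{ilj}, B_{ij} \in S$ are forms of degrees $je$ and $je-1$, both divisible by
$x_0 \, x_1^{jM}$. Moreover
\[ \det(\theta_0,\dots,\theta_n,\epsilon) = e \, g. \]
\label{prop.weighted} \end{Proposition}
\demo
Let $\lambda_i = \partial_i h/h$. Then
\[ \gamma \, \lambda_i \in S, \qquad \sum_i x_i \, \lambda_i = e-1, \qquad
h \, \partial_i \zeta = \partial_i \omega - \lambda_i \, \omega. \]
Multiplying (\ref{relation.zeta}) by $h^{a+1}$, we get
\begin{equation}
\omega^a \, (\partial_i \omega - \lambda_i \, \omega) = \rho_i,
\label{relation.omega} \end{equation}
where
\[ \rho_i = \sum_{j,l} p_{ilj} \, h^j \, \omega^{a-j} \,
(\partial_l \omega - \lambda_l \, \omega) + h^{a+1} \, r_i. \]
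Now multiply (\ref{relation.omega}) by $x_i$ and sum over $i$. Since
$\sum x_i \, \partial_i \omega = e \, \omega$, the result is
$\omega^{a+1} = \sum_k x_k \, \rho_k$. Hence
\[ \omega^a \, \partial_i \omega = \rho_i + \lambda_i \sum_k x_k \, \rho_k. \]
On collecting terms, the right hand side takes the form
\[ \sum_{j=1}^a \sum_{l=0}^n A_{ilj} \, \omega^{a-j} \, \partial_l \omega +
\sum_{j=1}^{a+1} B_{ij} \, \omega^{a+1-j}, \]
with $A_{ilj},B_{ij}$ homogeneous of the stated degrees. Each term in $A_{ilj}$ or $B_{ij}$ is
the product of $h^j$, one of the $p$'s or $r$'s, at most two of the $\lambda$'s, and a
polynomial. Therefore
\[ A_{ilj}, \, B_{ij} \in \gamma^{-3} \, h^j \, S \subseteq x_0 \, x_1^{jM} S. \]
By Lemma~\ref{lemma.tangent}, the $\theta_i$ are logarithmic.

In the matrix of $\theta_0,\dots,\theta_n,\epsilon$, the first $n+1$ rows have $w$-degree
$\le a$, and the last has $w$-degree $1$. The corresponding leading coefficients form an upper
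triangular matrix with diagonal $(1,\dots,1,e)$. Thus the determinant has leading term
$e \, w^m$. Since it is divisible by $g$, it equals $e \, g$. \qed

\section{The Jacobian ideal} \label{section.J}

\subsection{} \label{section.monoid}
Set $d_{n+1}=0$, and successively choose integers $d_n,\dots,d_0$ such that
\begin{equation}
d_k \ge d_{k+1}^2 + d_{k+1} + \kappa \qquad (0 \le k \le n).
\label{gaps} \end{equation}
Write $N = d_0$, and take $M = N+1-\kappa$ in \S\ref{section.h}. Then
\[ e = N+1, \qquad N - d_1 \ge \kappa, \qquad 2M \ge N. \]
Consider the form of degree $e$
\begin{equation}
u = \sum_{k=0}^{n+1} x_k \, x_0^{d_k} \, x_1^{N-d_k}
= x_0^{N+1} + \dots + x_1^N \, x_{n+1} \in R.
\label{monoid} \end{equation}
For $n=1$ and $2$, forms of this shape occur among the rational free curves and surfaces of Dimca
and Sticlaru (see~\cite[Theorem 1.1]{DS2} and the surfaces $D'_d$ in~\cite{DS3}). Now define
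\[ F = g(x_0,\dots,x_n,u) \in R, \]
which is a form of degree $\delta = m \, e$ in the standard grading.

The substitution $w = u$ identifies $S[x_1^{-1}][w]$ with $R[x_1^{-1}]$, so $F$ is a prime
element of the latter ring. Since $F \equiv x_0^{\delta} \pmod{x_1}$, it is irreducible in $R$.
On the chart $x_1=1$ we have $u = x_{n+1} + v(t)$ for a polynomial $v$, and the equation
$u = \omega$ reads $x_{n+1} = h \, \eta - v$. Thus $\{F=0\}$ is the closure of the image of $Z$
under a map of the form (\ref{cremona}). Proposition~\ref{prop.key} is therefore a consequence of
the following theorem.

\begin{Theorem} \sl
The Jacobian ideal $J$ of $F$ is perfect of height two, with minimal resolution
\[ 0 \la R/J \la R \la R(1-\delta)^{n+2} \la
\bigoplus_{k=0}^n R(1-\delta-e_k) \la 0, \]
where $e_k = a \, e + d_k - d_{k+1}$.
\label{theorem.resolution} \end{Theorem}

\subsection{}
Regard $\epsilon$ and the $\theta_i$ as derivations of $R[x_1^{-1}]$. Their values on
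$x_0,\dots,x_n$ are found by putting $w=u$, and lie in $R$. From here on, $\partial_l u$ denotes
the partial derivative of (\ref{monoid}) in the variables $x_0,\dots,x_{n+1}$. For any
derivation $\theta$, the chain rule gives
\begin{equation}
\theta(w) = \sum_{l=0}^n \theta(x_l) \, \partial_l u + x_1^N \, \theta(x_{n+1}).
\label{chain} \end{equation}
It follows that $\epsilon(x_{n+1}) = x_{n+1}$, i.e., $\epsilon$ becomes the Euler derivation of
$R$. On the other hand,
\[ \theta_i(x_{n+1}) = \frac{b_i}{x_1^N}, \qquad \text{where} \quad
b_i = \theta_i(w) - \sum_{l=0}^n \theta_i(x_l) \, \partial_l u \in R. \]
By (\ref{chain}) and Proposition~\ref{prop.weighted}, the determinant with respect to
$x_0,\dots,x_{n+1}$ is
\begin{equation}
\det(\theta_0,\dots,\theta_n,\epsilon) = \frac{e \, F}{x_1^N}.
\label{det.F} \end{equation}
We have to remove the poles along $x_1=0$ by a change of basis whose determinant is exactly
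$x_1^N$. The next lemma shows that, modulo $x_1^N$ and apart from a common factor, the $b_k$
differ from the derivatives of $u$ only by small perturbations.

\begin{Lemma} \sl
For $0 \le k \le n$, there is a form $q_k \in R$ of degree $d_k$ such that
\begin{enumerate}
\item $b_k \equiv - \, u^a \, x_1^{N-d_k} \, q_k \pmod{x_1^N}$,
\item $q_k$ is congruent modulo $x_1$ to a nonzero constant multiple of $x_0^{d_k}$,
\item $q_k \in (x_0,x_1)^{d_k-\kappa}$.
\end{enumerate}
\label{lemma.q} \end{Lemma}
\demo
Since $2M \ge N$, the terms with $j \ge 2$ in (\ref{theta}) vanish modulo $x_1^N$. Hence
\[ b_k \equiv B_{k1} \, u^a - u^a \, \partial_k u +
u^{a-1} \sum_{l=0}^n A_{kl1} \, \partial_l u \pmod{x_1^N}. \]
Now $u \equiv x_0^e \pmod{x_1^\kappa}$, because $N - d_1 \ge \kappa$. Thus, modulo
$x_1^{\kappa-1}$, we have $x_0 \, \partial_0 u \equiv e \, u$, and $\partial_l u \equiv 0$ for
$l \ge 1$. Recall that $A_{kl1}$ is divisible by $x_0 \, x_1^M$, and $M + \kappa - 1 = N$.
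Therefore
\[ \sum_{l=0}^n A_{kl1} \, \partial_l u \equiv e \, \frac{A_{k01}}{x_0} \, u \pmod{x_1^N}. \]
Write $B_{k1} + e \, A_{k01}/x_0 = x_1^M \alpha_k$, where $\alpha_k \in S$ is a form of degree
$\kappa-1$. We have shown that
\[ b_k \equiv - \, u^a \, (\partial_k u - x_1^M \alpha_k) \pmod{x_1^N}. \]
Differentiating (\ref{monoid}), we find
$\partial_k u - x_1^M \alpha_k = x_1^{N-d_k} \, q_k$, where
\[ \begin{aligned}
q_0 & = e \, x_0^{d_0} + \sum_{l=1}^n d_l \, x_l \, x_0^{d_l-1} \, x_1^{N-d_l}
- x_1^{d_0+1-\kappa} \, \alpha_0, \\
q_1 & = (e-d_1) \, x_0^{d_1} + \sum_{l=2}^{n+1} (N-d_l) \, x_l \, x_0^{d_l} \, x_1^{d_1-d_l-1}
- x_1^{d_1+1-\kappa} \, \alpha_1, \\
q_k & = x_0^{d_k} - x_1^{d_k+1-\kappa} \, \alpha_k \qquad (2 \le k \le n).
\end{aligned} \]
By (\ref{gaps}), every term after the first in each line is divisible by $x_1$, which gives (2).
Every monomial in $q_k$ has degree at most $\kappa-1$ in the variables $x_2,\dots,x_{n+1}$,
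which gives (3). \qed

\begin{Lemma} \sl
For $0 \le k < n$, there is a form $\beta_k \in R$ of degree $d_k - d_{k+1}$ such that
\[ x_1^{d_k-d_{k+1}} \, b_k \equiv \beta_k \, b_{k+1} \pmod{x_1^N}. \]
Moreover $x_1^{d_n} \, b_n \equiv 0 \pmod{x_1^N}$.
\label{lemma.syzygy} \end{Lemma}
\demo
The last assertion follows from Lemma~\ref{lemma.q}(1). For $k < n$, write $d = d_{k+1}$. By
Lemma~\ref{lemma.q}(2) we have $x_0^d \in (q_{k+1},x_1)$, and raising this to the $d$-th power
gives $x_0^{d^2} \in (q_{k+1},x_1^d)$. Consequently
\[ (x_0,x_1)^{d^2+d} \subseteq (q_{k+1},x_1^d). \]
By (\ref{gaps}) and Lemma~\ref{lemma.q}(3), the ideal on the left contains $q_k$. Hence
\[ q_k \equiv \beta_k \, q_{k+1} \pmod{x_1^d} \]
for a form $\beta_k$ of degree $d_k - d$. Now multiply this congruence by
$- \, u^a \, x_1^{N-d}$, and use Lemma~\ref{lemma.q}(1) on both sides. \qed

\subsection{}
We can now prove Theorem~\ref{theorem.resolution}. Define
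\[ \xi_k = x_1^{d_k-d_{k+1}} \, \theta_k - \beta_k \, \theta_{k+1} \quad (0 \le k < n),
\qquad \xi_n = x_1^{d_n} \, \theta_n. \]
By Lemma~\ref{lemma.syzygy}, each $\xi_k(x_{n+1})$ is a polynomial, so the $\xi_k$ are
derivations of $R$. The coefficients of the $\theta_i$ are homogeneous of degree $a \, e$, hence
those of $\xi_k$ are forms of degree $e_k$. The polynomial $\xi_k(F)$ is divisible by $F$ in
$R[x_1^{-1}]$, and therefore also in $R$, because $x_1$ does not divide $F$.

The matrix which expresses the $\xi_k$ in terms of the $\theta_i$ is triangular, with
determinant
\[ \prod_{k=0}^n x_1^{d_k-d_{k+1}} = x_1^N. \]
Combining this with (\ref{det.F}), we get
\[ \det(\xi_0,\dots,\xi_n,\epsilon) = e \, F. \]
The theorem now follows from Lemma~\ref{lemma.saito}. This completes the proof of
Proposition~\ref{prop.key}, and with it those of Theorems~\ref{theorem.main}
and~\ref{theorem.cremona}. \qed

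\subsection{}
Two questions are left open. The congruence $m \equiv 1 \pmod{n+1}$ is what allows all the
$\theta_i$ to have the same degree in $w$. It costs nothing in Theorem~\ref{theorem.main}, where
we may choose the cover, but it is a restriction in Theorem~\ref{theorem.cremona}. Our method
does not decide whether every hypersurface of arbitrary dimension is Cremona equivalent to a
free divisor. Secondly, the construction is not equivariant, so it does not say which
irreducible invariants of binary forms, besides the discriminant and Hermite's, have a perfect
Jacobian ideal. By Corollary~\ref{corollary.birational}, any birational restriction on such
invariant hypersurfaces would have to use the group action.

\end{document}
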